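# Thrall's problem and its super analogue for many equal rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armon and Swanson decomposed each bihomogeneous component of the free Lie superalgebra by counting signed standard tableaux. We give a positive tableau count, with a polynomial-time membership test, for the $k$-th symmetric or exterior power of a component of degree $n$ whenever $k\le n^{1/2-\varepsilon}$, and for products of such powers. Even for ordinary Lie modules of degree $n\ge3$, positive rules were previously known only for $k\le2$. For large $n$ we also determine exactly which irreducibles occur in these powers. Finally, we show that the multiplicities in our range are #P-complete.

## 1. Known and new results

Let $\widetilde L_{i,j}$ be the component of the free Lie superalgebra on $V\oplus V$ with $i$ even and $j$ odd letters. We regard it as a $GL(V)$-module, with $\dim V$ large. Put $\widetilde L_{i,j}^{(k)}=S^k\widetilde L_{i,j}$ for $j$ even and $\widetilde L_{i,j}^{(k)}=\bigwedge^k\widetilde L_{i,j}$ for $j$ odd.

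Let $A=(a_{ij})_{i,j\ge0}$ be a finitely supported matrix of nonnegative integers with $a_{00}=0$. The super Lie module of [AS] is
$$\widetilde L_A=\bigotimes_{i,j}\widetilde L_{i,j}^{(a_{ij})},\qquad\text{of degree } |A|=\sum_{i,j}(i+j)a_{ij}.$$
Matrices supported on $j=0$ give Thrall's higher Lie modules $L_\alpha$, where the partition $\alpha$ has $a_{i0}$ parts equal to $i$. The (super) Thrall problem asks for a positive description of the multiplicity $M_A(\lambda)$ of $V^\lambda$ in $\widetilde L_A$.

To our knowledge, the best previous results are the following.

* For $L_{(n)}$, Klyachko [Kl] found the constituents, and Kraśkiewicz and Weyman [KW] gave a tableau rule.
* Armon and Swanson [AS] extended that rule to a single component $\widetilde L_{i,j}$.
* Huh, Jung, Kim and Yoo [HJKY] gave a tableau rule for $L_\alpha$ when every part greater than $2$ occurs at most twice. They leave larger rectangles open.
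* Schocker [Sch] gave a formula for all $L_\alpha$, with signs and denominators.
* Adin, Roichman and Tsilevich [ART] found the asymptotic multiplicities in $L_{(n^k)}$, $k=o(n)$, for shapes with $O(\sqrt{nk})$ rows and columns.

A set of tableaux of the right cardinality exists for trivial reasons, so one must say what counts as a rule. We use the standard formalization, that of the class #P: membership must be decidable in polynomial time (see [IPP]). Partitions are written in unary.

A *signed tableau* is a pair $(T,S)$, where $T$ is a standard Young tableau and $S$ is a set of its letters, called negative. Write $f^{\lambda}$ for the number of standard tableaux of shape $\lambda$, and $\lambda'$ for the conjugate partition.

Fix rational numbers $0<\varepsilon<1/2$ and $K>0$. Call $A$ **tame** if every entry $k=a_{ij}$ with $n=i+j\ge3$ satisfies
$$k\le n^{1/2-\varepsilon}\qquad\text{or}\qquad nk\le K\log|A|.$$

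**Theorem 1.** *For tame $A$ and every $\lambda\vdash|A|$, Sections 3–5 construct a set $\mathcal T_A(\lambda)$ of signed tableaux of shape $\lambda$, each with $\sum ja_{ij}$ negative letters, such that*
$$M_A(\lambda)=|\mathcal T_A(\lambda)|.$$
*One algorithm decides membership in all these sets in time polynomial in $|A|$.*

For any $k_0$, taking $\varepsilon=1/6$ and $K=k_0^4$ covers all matrices with entries at most $k_0$. In particular, it covers all partitions with at most $k_0$ rows.

The theorem also covers the cycle types of almost all permutations. A random permutation in $S_N$ has at least $k$ cycles of length $n$ with probability at most $1/(n^kk!)$. The sum of these bounds over $n\ge3$, $k\ge2$, $nk>K\log N$ tends to $0$. By contrast, a positive limiting proportion of permutations have three $3$-cycles and so fall outside [HJKY].

**Theorem 2.** *There is $n_0=n_0(\varepsilon)$ with the following property. Let $n=i+j\ge n_0$, $1\le k\le n^{1/2-\varepsilon}$, and $\lambda\vdash N=nk$. Then $V^\lambda$ occurs in $\widetilde L_{i,j}^{(k)}$ if and only if both $C_j(\lambda)$ and $C_i(\lambda')$ hold, where $C_r(\lambda)$ is given by this table.*

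| | $r$ even | $r$ odd |
|---|---|---|
| $\min(i,j)=0$ | $\lambda_1-\lambda_2\le N-2k$ | $\lambda_1-\lambda'_1<N-2k$ |
| $\min(i,j)=1$ | no condition | $\lambda_1\le N-k+1$ |
| $\min(i,j)\ge2$ | no condition | no condition |

*If $\lambda_1,\lambda_1'<N-n^{1-\varepsilon/2}$, the multiplicity is $(1+o(1))\binom nj^kf^\lambda/(n^kk!)$, uniformly as $n\to\infty$.*

**Theorem 3.** *Computing $M_A(\lambda)$ for tame $A$ is #P-complete under polynomial-time Turing reductions. This holds already for the classical modules $L_{(n^k)}$ with $k\le n^{1/2-\varepsilon}$.*

**Scope.** Our rule is less simple than those of [KW, AS, HJKY]. Under the last hypothesis of Theorem 2, it counts tableaux whose $k$ blocks satisfy a major index congruence and increase strictly, apart from explicit exceptions of relative size at most $e^{-\sqrt n}$. These exceptions, and the rule for the remaining shapes, are specified through lexicographic ranks. Factors of small degree are treated by direct computation. By Theorem 3, direct computation cannot cover our range unless $\mathrm{FP}=\#\mathrm P$. The unrestricted problem, for example $\alpha=(3^k)$, remains open.

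## 2. Tools

We use standard facts about symmetric functions [Mac]. We write $f\le g$ if $g-f$ is Schur-nonnegative. The symbol $\Gamma$ stands for $h$ or $e$.

Let $\|f\|$ be the sum of the absolute values of the power-sum coefficients of $f$. This norm is submultiplicative, $\|e_w\|=1$, and $\|p_j[f]\|=\|f\|$.

"Computable" and "decidable" always mean in polynomial time. Constants in estimates depend only on $\varepsilon$.

### Blocks

Cut the letters of a possibly skew standard tableau into consecutive intervals, then standardize and rectify each piece. We call the results its *blocks*. Signs travel with the letters. We need two standard facts.

**(B1)** The number of tableaux of shape $\lambda/\nu$ with prescribed blocks of shapes $\tau_1,\dots,\tau_r$ is $\langle s_{\tau_1}\cdots s_{\tau_r},s_{\lambda/\nu}\rangle$. This is the Littlewood–Richardson rule.

**(B2)** Tableau switching [BSS] gives shape-preserving bijections, computable in both directions, that interchange adjacent blocks or replace a prescribed block by another of the same shape.

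### Character estimates

Let $\operatorname{depth}(\lambda)=|\lambda|-\max(\lambda_1,\lambda_1')$. Roichman [Ro] proved that there are absolute constants $b>0$ and $0<q<1$ such that, for large $N$, $\lambda\vdash N$ and $\pi\in S_N$,
$$|\chi^\lambda(\pi)|\le f^\lambda\max(\lambda_1/N,\lambda_1'/N,q)^{b|\operatorname{supp}\pi|}.$$
Hence, for an absolute constant $\kappa>0$,
$$|\chi^\lambda(\pi)|\le f^\lambda\exp\bigl(-\kappa\operatorname{depth}(\lambda)\,|\operatorname{supp}\pi|/N\bigr).\tag{1}$$

Let $\nu\vdash v$ have Frobenius coordinates $(a_1,\dots,a_d\mid b_1,\dots,b_d)$. Larsen and Shalev [LS, Theorem 2.2] proved that, uniformly as $v\to\infty$,
$$\log\frac{(v-1)!}{\prod_r a_r!\,b_r!}\le(1+o(1))\log f^\nu.\tag{2}$$

### Computation and ranking

**Lemma 4.** *The numbers $\langle p_1^ap_3^b,s_{\lambda/\nu}\rangle$ and $\langle\Gamma_j[cp_1]\,p_1^a,s_{\lambda/\nu}\rangle$ are computable. The integer $c$ may be given in binary.*

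*Proof.* The specialization $p_r\mapsto u_r$ sends $g$ to $\langle\exp(\sum u_rp_r/r),g\rangle$. For the first family take $u_r=\delta_{r1}y+\delta_{r3}z$. For the second take $u_r=(\pm1)^{r-1}cy^r+\delta_{r1}z$. Up to explicit factors, the required numbers are coefficients of the specialized Jacobi–Trudi determinant, whose entries are polynomials in two variables. ∎

A set is *rankable* if its size, a bijection onto an initial interval of the positive integers, and the inverse bijection are all computable. A set of words is rankable in lexicographic order whenever the number of its words with a given prefix is computable.

This applies to subsets, compositions and partitions of a given size. By Lemma 4 it applies to standard tableaux of a given skew shape, encoded by listing the row of each letter. There are at most $\min(2^v,e^{3\sqrt v})$ partitions of $v$.

### Short signed sums

An integer $X$, depending on the input, has **cost at most $W$** if
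$$X=\sum_{x=1}^{w}\sigma(x),\qquad w\le W,\quad\sigma(x)\in\{0,\pm1\},$$
with $w$ and $\sigma$ computable. The following rules are immediate.

* A computable integer $X$ has cost at most $|X|$.
* Cost bounds multiply under products, and add under sums with polynomially many terms.
* Take a sum over a decidable subset of a rankable set $I$. If its terms uniformly have cost at most a computable number $W$, it has cost at most $|I|W$: pad each term with zeros to length $\lfloor W\rfloor$.

Every bound below can be rounded up to a computable rational within a factor $2$. We absorb these factors into constants.

**Lemma 5 (cancellation).** *Suppose $M=|\mathcal I|+X$, with $\mathcal I$ decidable. Let $\mathcal R\subseteq\mathcal I$ and $\mathcal R'$ be rankable sets of equal size, with $\mathcal R'\cap\mathcal I=\varnothing$. If $X$ has cost at most $|\mathcal R|$, then $M$ is the size of a decidable subset of $\mathcal I\cup\mathcal R'$.*

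*Proof.* Start with $\mathcal I$. Delete the $x$-th element of $\mathcal R$ whenever $\sigma(x)=-1$. Add the $x$-th element of $\mathcal R'$ whenever $\sigma(x)=1$. ∎

Smallness of $|X|$ does not suffice for Lemma 5. We need a short formula without denominators. The next lemma obtains one from a power-sum estimate.

**Lemma 6.** *Let $\Theta$ be an integral symmetric function, homogeneous of degree $v\ge1$, with $\|\Theta\|\le W$ for a computable $W$. Suppose that $\Theta$, as a polynomial in $h_1,\dots,h_v$, has computable values at tuples of $q$-th roots of unity, for $q\le3v$. Then each coefficient $[h_\rho]\Theta$ has cost at most $C^vW$, with $C$ absolute.*

*Proof.* The absolute values of the $h$-coefficients of $p_r$ sum to $2^r-1$. So those of $\Theta$ sum to at most $2^vW$.

For $p\in\{2,3\}$, let $q_i$ be the least power of $p$ exceeding $v/i$, and put $Q_p=\prod_{i\le v}q_i$. Then $Q_p\le p^vv^v/v!\le(pe)^v$. The degree of $\Theta$ in $h_i$ is less than $q_i$, so
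$$Q_p\,[h_\rho]\Theta=\sum_{y_1^{q_1}=\dots=y_v^{q_v}=1}\frac{\Theta(y_1,\dots,y_v)}{y_{\rho_1}y_{\rho_2}\cdots}.$$
The summands lie in $\mathbb Z[\zeta]$, where $\zeta$ has order $q_1$. Take the coefficient of $1$ in the basis $1,\zeta,\dots,\zeta^{\varphi(q_1)-1}$. Since $q_1$ is a prime power, this sends every power of $\zeta$ to $0$ or $\pm1$. Each summand therefore becomes a computable integer of absolute value at most $2^vW$. Thus $Q_p[h_\rho]\Theta$ has cost at most $Q_p2^vW$.

Finally, write $1=xQ_2+x'Q_3$ with $|x|\le Q_3$ and $|x'|\le Q_2$. Then $[h_\rho]\Theta$ has cost at most $2Q_2Q_32^vW$. ∎

## 3. Reduction to one factor

Cut a signed tableau into one block of size $(i+j)a_{ij}$ for each nonzero entry of $A$. Accept it when each block is accepted for its own factor. By (B1), it suffices to treat a single factor. This is the reduction used in [HJKY].

So consider $\widetilde L_{n-m,m}^{(k)}$, and put $N=nk$ and $B=\binom nm$. By the super Brandt formula [AS, Theorem 1.1], the character of $\widetilde L_{n-m,m}$ is
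$$F=\frac1n\sum_{d\mid n}z_d\,p_d^{n/d},\qquad z_d=\mu(d)(-1)^{m+m/d}\binom{n/d}{m/d},\tag{3}$$
with $z_d=0$ if $d\nmid m$. We must describe
$$M=\langle\Gamma_k[F],s_\lambda\rangle,$$
where $\Gamma=h$ for $m$ even and $\Gamma=e$ for $m$ odd. Since $\binom{n/d}{m/d}^d\le\binom nm$ and $n$ has at most $2\sqrt n$ divisors,
$$z_1=B,\qquad|z_d|\le\sqrt B\quad(d>1),\qquad 0\le F\le\frac{2B}{\sqrt n}\,p_1^n.\tag{4}$$

### Admissible tableaux

Call a signed tableau $(T,S)$ of size $n$ **admissible** if
$$|S|=m,\qquad\operatorname{maj}(T)+\sum_{x\in S}x\equiv1\pmod n.$$
Here $\operatorname{maj}$ is the ordinary major index. Let $\mathcal A_\tau$ be the set of admissible tableaux of shape $\tau$. The first assertion below is a variant of the Armon–Swanson theorem.

**Lemma 7.** *We have $F=\sum_\tau|\mathcal A_\tau|s_\tau$. Each $\mathcal A_\tau$ is rankable.*

*Proof.* Let $\zeta$ have order $d\mid n$. Then $\sum_T\zeta^{\operatorname{maj}T}=\chi^\tau(d^{n/d})$, where $T$ runs over the standard tableaux of shape $\tau$ [Reu, Chapter 8]. Also $\prod_{x=1}^n(1+t\zeta^x)=(1-(-t)^d)^{n/d}$. Multiply these identities, extract $t^m$, and average against $\zeta^{-1}$ over all $n$-th roots of unity. The result is the coefficient of $s_\tau$ in (3).

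Encode $(T,S)$ by the indicator word of $S$ followed by the row word of $T$. We count the completions of a prefix. The distribution of $\sum_{x\in S}x$ is read from a product of factors $1+tq^x$.

For $T$, suppose the prefix fills a shape $\nu$, and put $v=|\tau/\nu|\ge1$. Modulo $n$ we have $\operatorname{maj}T\equiv-\sum_{x\in\operatorname{Des}T}(n-x)$. It therefore suffices to compute, for each $r$,
$$G_r(q)=\sum_Uq^{\sum_{x\in\operatorname{Des}U}(v-x)},$$
summed over standard tableaux $U$ of shape $\tau/\nu$ with $1$ in row $r$. The row $r$ determines whether $|\nu|$ is a descent of $T$.

Let $Z_r$ enumerate, by sum of entries, the semistandard fillings of $\tau/\nu$ by nonnegative integers with no zero below row $r$. The difference $Z_r-Z_{r-1}$ enumerates fillings whose leftmost zero is in row $r$. Standardization gives $G_r=(q;q)_{v-1}(Z_r-Z_{r-1})$. The flagged Jacobi–Trudi formula [Wa] gives
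$$Z_r=\det\left(\frac{q^{\mathbf 1_{y>r}\,e_{xy}}}{(q;q)_{e_{xy}}}\right)_{x,y},\qquad e_{xy}=\tau_x-\nu_y-x+y,$$
where entries with $e_{xy}<0$ are zero. This is computable up to degree $v^2$, which suffices. ∎

### Easy factors

For $k=1$ we use the rule of [AS].

For $n\le2$ the characters are $h_k$, $e_k$, $h_k[e_2]$, $h_k[h_2]$ and $e_k[p_1^2]$. The first four are multiplicity-free. Their constituents are, respectively, the row, the column, the shapes with even columns and the shapes with even rows. Accept the row-by-row filling of each such shape, with its forced signs.

The dual Cauchy identity gives $e_k[p_1^2]=\sum_{\nu\vdash k}s_\nu s_{\nu'}$. Here accept a tableau when $S=\{1,\dots,k\}$ and its two blocks of size $k$ are row-by-row fillings of conjugate shapes.

If $nk\le K\log|A|$, compute $M$ from the character table of $S_{nk}$, in time $2^{O(nk)}$. Accept the first $M$ signed tableaux with $mk$ negative letters. There are enough of them, because $\Gamma_k[F]\le F^k\le B^kp_1^N$. Treat the finitely many cases with $n<n_0$ and $k\le n^{1/2-\varepsilon}$ in the same way.

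**In Sections 4–6, $n$ is large and $1\le k\le n^{1/2-\varepsilon}$.** Put $s=\operatorname{depth}(\lambda)$. Call $\lambda$ *thick* if $s>n^{1-\varepsilon/2}$, and *thin* otherwise.

## 4. Thick shapes

Put $u=s/k>n^{1/2+\varepsilon/2}$. Both $k\log^3n$ and $\sqrt n\log n$ are $o(u)$.

### 4.1 The size of $M$

As in [ART], we apply (1) to a power-sum expansion. Substitute (3) into
$$\Gamma_k[F]=\frac1{k!}\sum_{\pi\in S_k}\pm\prod_{\text{cycles }c\text{ of }\pi}p_{|c|}[F].$$
A term is given by $\pi$ and a divisor $d_c$ of $n$ for each cycle. Let $j$ be the total length of the cycles with $|c|d_c>1$.

The only term with $j=0$ is $B^kp_1^N/(n^kk!)$. For $j\ge1$ there are at most $(kn)^j$ terms. Each has coefficient at most $n^jB^k/(n^kk!)$ in absolute value, and its cycle type moves $jn$ points. By (1), the relative error is at most $\sum_{j\ge1}(kn^2e^{-\kappa u})^j$. Therefore
$$M=(1+o(1))\frac{B^kf^\lambda}{n^kk!}.\tag{5}$$

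### 4.2 Increasing tableaux

Give the $r$-th element of $\mathcal A_\tau$ the *key* $r/|\mathcal A_\tau|$. Order all admissible tableaux by key, breaking ties lexicographically by shape.

Let $\mathcal I$ be the set of signed tableaux of shape $\lambda$ whose $k$ blocks of size $n$ are admissible and strictly increasing. For two unsigned blocks, a set of this kind appears in [HJKY]. By Lemma 7,
$$\Gamma_k[F]=\sum_{\sum k_P=k}\ \prod_{P\text{ admissible}}\Gamma_{k_P}[s_{\operatorname{sh}P}].\tag{6}$$
By (B1), $M=|\mathcal I|+X$, where $X$ is the contribution of the terms with some $k_P\ge2$.

**Proposition 8.** *For some $\kappa_1>0$, the integer $X$ has cost at most $B^kf^\lambda e^{-\kappa_1u}$.*

The proof uses two lemmas. In both, $2\le J\le k$ and $\nu\vdash v=Jn$. Put $E=J\sqrt n\log n$.

**Lemma 9.** *There is $\delta\in(0,1/2)$ with the following property. Let $\Psi=\prod_i\Gamma_{j_i}[s_{\tau_i}]$, where $\sum j_i=J$, $\tau_i\vdash n$ and $\tau_i\subseteq\nu$. Then $\langle\Psi,s_\nu\rangle$ has cost at most $(f^\nu)^{1/2-\delta}e^{O(E)}$.*

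*Proof.* Write $\nu=(a_1,\dots,a_d\mid b_1,\dots,b_d)$. Since $d\le\sqrt v$, we have $d\log v=O(E)$.

*Step 1: a signed expansion.* Expand Giambelli's determinant $s_\nu=\det(s_{(a_x\mid b_y)})$ using
$$s_{(a\mid b)}=\sum_{t=0}^b(-1)^th_{a+1+t}e_{b-t}\quad(a\ge b),\qquad s_{(a\mid b)}=\sum_{t=0}^a(-1)^th_{a-t}e_{b+1+t}\quad(a<b).\tag{7}$$
This writes $s_\nu$ as a signed sum of products $h_\xi e_\eta$, where $\xi$ and $\eta$ have $d$ entries each. The terms are indexed by a decidable subset of $\{1,\dots,v\}^{2d}$.

*Step 2: counting one term.* The number $\langle\Psi,h_\xi e_\eta\rangle$ is the dimension of the weight space $(\xi\mid\eta)$ of the polynomial functor $\Psi$ applied to the superspace $\mathbb C^{d|d}$. The Schur functor $S_\tau(\mathbb C^{d|d})$ has a weight basis indexed by semistandard supertableaux [BR].

So this number counts choices, for each $i$, of a sorted list of $j_i$ supertableaux of shape $\tau_i$, with total weight $(\xi\mid\eta)$. Odd tableaux may not repeat within a list if $\Gamma=h$, and even ones may not repeat if $\Gamma=e$. The parity of a tableau is that of its number of odd letters. These conditions are decidable.

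Each $\tau_i$ has Durfee size at most $\min(d,\sqrt n)$. The $J$ diagrams thus split into at most
$$D=2J\min(d,\lfloor\sqrt n\rfloor)$$
row and column segments. Entries increase weakly along each segment. A filling is therefore determined by how the copies of each letter are distributed among the segments, that is, by $2d$ weak compositions. Put $\psi(x)=\log\binom{x+D}{x}$. The term has cost at most $\exp\sum_r(\psi(\xi_r)+\psi(\eta_r))$.

The increments $\psi(x+1)-\psi(x)$ decrease and are at most $\log(D+1)$. In (7), increasing $t$ moves weight from the smaller index to the larger. Each hook therefore contributes at most $\psi(a)+\psi(b)+\log(D+1)$. Hence $\langle\Psi,s_\nu\rangle$ has cost at most
$$\exp\Bigl(\sum_l\psi(l)+O(E)\Bigr),$$
where $l$ runs over the positive members of the list $a_1,\dots,a_d,b_1,\dots,b_d$.

*Step 3: comparison with $f^\nu$.* Put $H=\sum_ll\log(v/l)$. Since $\sum l=v-d$, Stirling's formula and (2) give
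$$H\le(1+o(1))\log f^\nu+O(E).\tag{8}$$

Let $\gamma=(1-2\varepsilon)/(2-2\varepsilon)<1/2$. The inequality $J\le n^{1/2-\varepsilon}$ is equivalent to $J\le(J\sqrt n)^\gamma$. Therefore
$$\frac Dl\le2\max(1,d/l)\cdot J\min(1,\sqrt n/l)\le2\max(1,d/l)\,(v/l)^\gamma.$$
Using $\psi(l)\le l\log(e(1+D/l))$ and $l\log(d/l)\le d/2$, we obtain
$$\psi(l)\le\gamma\,l\log(v/l)+3l+d/2.\tag{9}$$

Fix a constant $L>1$ with $\gamma+4/\log L<1/2$. Fewer than $L$ of the numbers $l$ exceed $v/L$. Each of these has $\psi(l)\le D\log(v+1)=O(E)$.

Let $\Sigma$ be the sum of the other numbers $l$, so that $\Sigma\le H/\log L$. Since $a_r,b_r\ge d-r$, we also have $\Sigma\ge d(d-1)-Ld$. Summing (9) over these other numbers now gives
$$\sum_l\psi(l)\le\gamma H+3\Sigma+d^2+O(E)\le\Bigl(\gamma+\frac4{\log L}\Bigr)H+O(E).$$
Together with (8), this proves the lemma. ∎

**Lemma 10.** *For some $\kappa_2>0$ we have $f^{\lambda/\nu}\le f^\lambda e^{-\kappa_2Ju}$.*

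*Proof.* Consider the subgroup of $S_v$ generated by $t=\lfloor v/2\rfloor$ disjoint transpositions. Some linear character of it occurs in $\chi^\nu$. By the branching rule, that character occurs at least $f^{\lambda/\nu}$ times in $\chi^\lambda$. By (1), its multiplicity is at most
$$2^{-t}\sum_r\binom trf^\lambda e^{-2r\kappa s/N}=f^\lambda\left(\frac{1+e^{-2\kappa s/N}}2\right)^t.$$
The claim follows because $s/N\le1$ and $ts/N\ge Ju/3$. ∎

*Proof of Proposition 8.* In a term of (6), let $P_1<\dots<P_r$ be the tableaux with $k_P\ge2$. Let their multiplicities be $j_i$ and their shapes $\tau_i$. Define $J$ and $\Psi$ as in Lemma 9.

Summing over the remaining $k-J$ tableaux gives the contribution
$$\sum_{\nu\vdash Jn}\langle\Psi,s_\nu\rangle\,Y_\nu.$$
By (B1), $Y_\nu$ counts the signed tableaux of shape $\lambda/\nu$ whose blocks are admissible, strictly increasing and different from the $P_i$. It has cost at most $B^{k-J}f^{\lambda/\nu}$.

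Fix $J$. The data $(j_i)$, $(\tau_i)$ and $\nu$ range over a decidable subset of a rankable set of size $e^{O(E)}$. We may omit them unless
$$\tau_i\subseteq\nu\subseteq\lambda\quad\text{for all } i,\qquad\prod_i(f^{\tau_i})^2\le f^\nu.$$
Indeed, $\Psi\le\prod s_{\tau_i}^{j_i}$. So if $s_\nu$ occurs in $\Psi$, the restriction of $\chi^\nu$ to $S_n^J$ has a constituent of dimension $\prod(f^{\tau_i})^{j_i}$, and every $j_i\ge2$.

For the data that remain, $(P_i)$ ranges within a rankable set of size $B^r\prod f^{\tau_i}\le B^J\sqrt{f^\nu}$. By Lemma 9, their contribution has cost at most
$$B^ke^{O(E)}(f^\nu)^{1-\delta}f^{\lambda/\nu}.$$
Since $f^\nu f^{\lambda/\nu}\le f^\lambda$, Lemma 10 gives
$$(f^\nu)^{1-\delta}f^{\lambda/\nu}\le(f^\lambda)^{1-\delta}(f^{\lambda/\nu})^\delta\le f^\lambda e^{-\delta\kappa_2Ju}.$$
As $E=o(Ju)$, summing over the data and over $J\ge2$ completes the proof. ∎

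### 4.3 Room for cancellation

Assume $k\ge2$. We construct the sets $\mathcal R$ and $\mathcal R'$ of Lemma 5.

Fix a standard tableau $T_0$ of shape $(2,1)$. Let $\mathcal G_r(\nu)$ be the set of standard tableaux of shape $\nu$ whose last $3r$ letters form $r$ blocks equal to $T_0$. Since $2s_{21}\le p_1^3$,
$$|\mathcal G_r(\nu)|=\langle s_{21}^rp_1^{|\nu|-3r},s_\nu\rangle\le2^{-r}f^\nu.$$
This set is rankable. To count the completions of a prefix, finish the current triple in all possible ways, then apply Lemma 4 with $s_{21}=(p_1^3-p_3)/3$.

Put $\ell=\lceil\log^2n\rceil$, and let $g_\tau=B|\mathcal G_\ell(\tau)|$ for $\tau\vdash n$. If $g_\tau>0$, then $\operatorname{depth}(\tau)\ge\ell$. In that case (1), (3) and (4) give
$$|\mathcal A_\tau|\ge\frac{Bf^\tau}n\bigl(1-ne^{-\kappa\ell}\bigr)\ge\frac{Bf^\tau}{2n}\ge kg_\tau.$$
So for $1\le i\le k$ we can form a class $\mathcal C_i$ consisting, for each $\tau$, of the first $g_\tau$ elements of $\mathcal A_\tau$ with key in $((i-1)/k,\,i/k]$.

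Let $\mathcal R$ consist of the signed tableaux of shape $\lambda$ whose $i$-th block lies in $\mathcal C_i$ for all $i$. Define $\mathcal R'$ in the same way, with $\mathcal C_1$ and $\mathcal C_2$ interchanged. Then $\mathcal R\subseteq\mathcal I$ and $\mathcal R'\cap\mathcal I=\varnothing$.

Ranking identifies the members of $\mathcal C_i$ of shape $\tau$ with $\mathcal G_\ell(\tau)\times\{1,\dots,B\}$. Use (B2) to replace each block by the corresponding member of $\mathcal G_\ell(\tau)$, recording the second coordinate. Rectification commutes with restriction to intervals, so the resulting tableau has $\ell k$ designated triples that rectify to $T_0$. Use (B2) again to move these triples to the end.

This gives bijections, computable in both directions, from each of $\mathcal R$ and $\mathcal R'$ to $\mathcal G_{\ell k}(\lambda)\times\{1,\dots,B\}^k$. So both sets are rankable and have the same size.

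It remains to bound that size from below. A partition $\nu\subseteq\lambda$ of positive depth contains $(2,1)$, so $s_\nu$ occurs in $s_{21}s_{\nu^-}$ for some $\nu^-$. We have $\operatorname{depth}(\nu^-)\ge\operatorname{depth}(\nu)-3$. Also $f^{\nu^-}\ge f^\nu/N^3$, because $\chi^\nu$ occurs in the character induced from $\chi^{\nu^-}$. Since $s>3\ell k$, we can repeat this step $\ell k$ times, starting from $\lambda$. Hence
$$|\mathcal R|\ge B^kf^\lambda N^{-3\ell k}=B^kf^\lambda e^{-o(u)}.$$

This exceeds the cost in Proposition 8, so Lemma 5 gives the required set $\mathcal T$. All blocks of its members are admissible. By (5) and Proposition 8, it differs from $\mathcal I$ in at most $2(nk)^ke^{-\kappa_1u}M\le e^{-\sqrt n}M$ elements.

## 5. Thin shapes

For thin shapes, the terms of (6) with repetitions can dominate, so we need a different main term.

We have $\omega(\Gamma_k[F])=\Gamma'_k[\omega F]$, where $\Gamma'=\Gamma$ for $n$ even, and $h,e$ are interchanged for $n$ odd. The function $\omega F$ has the form (3) with some signs changed, and it satisfies (4). In computing the number $M$ we may therefore assume
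$$\lambda=(N-s,\beta),\qquad\beta\vdash s\le n^{1-\varepsilon/2}.$$

Let $g^+$ denote the image of $g$ under $p_d\mapsto1+p_d$. Equivalently, $g^+=\sum_rh_r^\perp g$. Expanding Jacobi–Trudi along its first row gives $s_\lambda=\sum_w(-1)^wh_{N-s+w}\,e_w^\perp s_\beta$. Hence
$$M=\Bigl\langle\sum_{w\ge0}(-1)^we_w\,\Gamma_k[F^+],\ s_\beta\Bigr\rangle.\tag{10}$$
This identity does not require thinness. Terms of degree greater than $s$ may be ignored.

### 5.1 The main term

Let $F_i=h_{n-i}^\perp F$ be the degree-$i$ part of $F^+$. It is integral. Write $F_0=c_0$ and $F_1=c_1p_1$. By (4), $0\le c_0\le2B/\sqrt n$ and $c_1=B$.

For $2\le i\le s$ we have
$$F_i=x_ip_1^i+\frac1n\sum_{1<d\mid\gcd(n,i)}z_d\binom{n/d}{i/d}p_d^{i/d},\qquad x_i=\frac Bn\binom ni\ge\frac{n-1}2.$$
The second summand has norm at most $(i/n)\sqrt{nx_i}$. Put $c_i=\lfloor x_i\rfloor$ and $y_i=2i\sqrt{x_i}$. Then
$$c_i\ge2k,\qquad\|F_i\|\le2x_i,\qquad\|F_i-c_ip_1^i\|\le y_i.$$

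Write $\Gamma(t;Y)=\sum_jt^j\Gamma_j[Y]$. Up to degree $s$ we factor
$$\Gamma(t;F^+)=\Phi\prod_{i=2}^s\Xi_i,$$
where
$$\Phi=\Gamma(t;c_0)\,\Gamma(t;c_1p_1)\prod_{i=2}^s(1+tp_1^i)^{c_i},\qquad\Xi_i=\frac{\Gamma(t;F_i)}{(1+tp_1^i)^{c_i}}=\sum_jt^j\,\Xi_{i,j}.$$
Each $\Xi_{i,j}$ is integral of degree $ij$, and
$$\log\Xi_i=t(F_i-c_ip_1^i)+\sum_{j\ge2}\frac{t^j}j\bigl(\pm p_j[F_i]\pm c_ip_1^{ij}\bigr).\tag{11}$$
The coefficient of $t^j$ in (11) has norm at most $y_i^j/j$. Exponentiating gives
$$\|\Xi_{i,j}\|\le y_i^j.\tag{12}$$

Let $\Phi_{l,r}$ be the degree-$r$ part of $[t^l]\Phi$. It is a combination of the functions $\Gamma_j[c_1p_1]p_1^{r-j}$ with computable nonnegative integer coefficients. By Lemma 4, its pairing with any skew Schur function is computable. Our main term is
$$M_0=\langle\Phi_{k,s},s_\beta\rangle.$$

**Proposition 11.** *The integer $M-M_0$ has cost at most $O(n^{-\varepsilon^2/4})\,M_0$.*

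### 5.2 Proof of Proposition 11

Number the factors of $\Phi$ by $i=0,1,2,\dots$, and let $\phi_i(l)$ be the coefficient of $t^l$ in factor $i$. Then
$$\Phi_{l,r}=\sum_{\sum l_i=l,\ \sum il_i=r}\ \prod_i\phi_i(l_i).\tag{13}$$

For $i\ge2$ and $1\le l\le k$ we have $\binom{c_i}{l-1}\le(2k/c_i)\binom{c_i}l$. Increasing $l_i$ by one in (13) therefore shows that
$$p_1^i\,\Phi_{l-1,r-i}\le\frac{2k}{c_i}\,\Phi_{l,r}.\tag{14}$$

For all $i\ge0$ we have $\phi_i(1)=c_ip_1^i$ and $\phi_i(l)\le\phi_i(1)\phi_i(l-1)$. In a term of $\Phi_{k,r-1}$, take the largest $i$ with $l_i>0$, decrease $l_i$ by one, and set $l_{i+1}=1$. This map on terms is injective, and
$$p_1\phi_i(l_i)\le\frac{c_i}{c_{i+1}}\,\phi_i(l_i-1)\,\phi_{i+1}(1).$$
Now $c_0/c_1\le2/\sqrt n$, and $c_i/c_{i+1}\le2(i+1)/(n-i)$ for $1\le i<s$. Consequently, for some $\theta=O(n^{-\varepsilon/2})$,
$$p_1\Phi_{k,r-1}\le\theta\,\Phi_{k,r}\qquad(1\le r\le s).\tag{15}$$

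By (10), $M$ is the sum, over tuples $(w,j_2,j_3,\dots)$, of the terms
$$(-1)^w\langle\Theta\,\Phi_{k-J,s-v},s_\beta\rangle,\qquad\Theta=e_w\prod_i\Xi_{i,j_i},$$
where $J=\sum j_i\le k$ and $v=w+\sum ij_i\le s$. The term with $v=0$ is $M_0$. The tuples with a given $v$ correspond to partitions of $v$, so there are at most $2^v$ of them.

Fix a tuple with $v\ge1$, and put $\Phi'=\Phi_{k-J,s-v}$. Then
$$\langle\Theta\Phi',s_\beta\rangle=\sum_{\rho,\nu\vdash v}[h_\rho]\Theta\cdot K_{\nu\rho}\cdot\langle\Phi',s_{\beta/\nu}\rangle.$$
Given values of $h_1,\dots,h_v$, we can evaluate $\Theta$ by Newton's identities and by exponentiating truncations of (11). So Lemma 6 and (12) show that $[h_\rho]\Theta$ has cost at most $C^v\prod y_i^{j_i}$.

The Kostka number $K_{\nu\rho}$ counts the standard tableaux of shape $\nu$ whose descents lie among the partial sums of $\rho$. It thus has cost at most $f^\nu$. The third factor is computable and nonnegative. The last two factors together therefore have cost at most
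$$f^\nu\langle\Phi',s_{\beta/\nu}\rangle\le\langle p_1^v\Phi',s_\beta\rangle\le\theta^w\prod_i(2k/c_i)^{j_i}\,M_0.$$
For the last inequality, apply (14) $J$ times and then (15) $w$ times. So the term has cost at most
$$(4C)^v\,\theta^w\prod_i(2ky_i/c_i)^{j_i}\,M_0.$$

For $2\le i\le s$ we have $n^2\le4\binom ni$ and $\binom ni\ge(n/i)^i\ge n^{\varepsilon i/2}$. Therefore
$$\frac{k^2}{x_i}\le\frac{n^{2(1-\varepsilon)}}{\binom ni}\le4\binom ni^{-\varepsilon}\le4n^{-\varepsilon^2i/2}.$$
It follows that $2ky_i/c_i\le16i\,n^{-\varepsilon^2i/4}$. The terms with a given $v$ thus have total cost at most $(C'n^{-\varepsilon^2/4})^vM_0$, for a constant $C'$. Summing over $v\ge1$ proves the proposition. ∎

### 5.3 Completion of the proof of Theorem 1

For large $n$, Proposition 11 shows that $M-M_0$ has cost at most $M_0/2$. In particular,
$$M_0/2\le M\le3M_0/2.\tag{16}$$
By (4), $2M_0\le4M\le4(2B/\sqrt n)^kf^\lambda\le B^kf^\lambda$.

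The signed tableaux of the original shape with $m$ negative letters in each of the $k$ blocks form a rankable set of size $B^kf^\lambda$. Let $\mathcal I=\mathcal R$ be its first $M_0$ elements, and let $\mathcal R'$ be the next $M_0$. Lemma 5 gives the required set $\mathcal T$. ∎

## 6. Proof of Theorem 2

For thick $\lambda$, formula (5) gives both positivity and the asymptotic statement. The conditions in the table hold too, since $C_r(\lambda)$ is automatic when $\lambda_1\le N-2k$.

Now let $\lambda$ be thin. Conjugation changes the parity that selects $\Gamma$ from that of $j=m$ to that of $i=n-m$. So, working with $F$ or $\omega F$, we may assume $\lambda=(N-s,\beta)$. The condition on $\lambda'$ is then automatic.

By (16), $M>0$ if and only if $M_0>0$. By (13), this holds exactly when there are $l_0,l_1,l\ge0$ with sum $k$ such that:

* $\Gamma_{l_0}[c_0]\ne0$;
* $\beta$ contains the shape of some constituent of $\Gamma_{l_1}[Bp_1]$;
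* $s-l_1$ is a sum of $l$ integers, each at least $2$.

**Case $m\in\{0,n\}$.** Here $B=1$. No one-row or one-column tableau is admissible, since its statistic is $0$ or $n/2$ modulo $n$. Thus $c_0=0$, which forces $l_0=0$.

The third requirement then forces $l_1\ge2k-s$. So $\beta$ must contain a row (for $\Gamma=h$) or a column (for $\Gamma=e$) of length $\max(0,2k-s)$. Conversely, if it does, then $s\ge k$ and $l_1=\max(0,2k-s)$ meets all three requirements. Substituting $s=N-\lambda_1$, $\beta_1=\lambda_2$ and $\beta_1'=\lambda_1'-1$ gives the first row of the table.

In the remaining cases $B\ge n>k$, so $\Gamma_{l_1}[Bp_1]$ contains every shape of size $l_1$.

**Case $m\in\{1,n-1\}$.** Here $F=p_1^n$ and $c_0=1$. For $\Gamma=h$, take $(l_1,l)=(0,0)$, $(1,0)$ or $(0,1)$ according as $s=0$, $s=1$ or $s\ge2$.

For $\Gamma=e$ we need $l_0\le1$, which forces $s\ge k-1$. This also suffices: take $(l_0,l_1,l)=(1,k-1,0)$, $(0,k,0)$ or $(0,k-1,1)$ according as $s=k-1$, $s=k$ or $s>k$.

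**Case $2\le m\le n-2$.** Here $B\ge\binom n2$, so $c_0\ge(B-2\sqrt{nB})/n\ge k$. Every $l_0\le k$ is allowed, and the choices made above for $\Gamma=h$ work for both values of $\Gamma$. ∎

## 7. Proof of Theorem 3

Membership in #P follows from Theorem 1. For hardness we use the following problem. Given distinct positive integers $x_1,\dots,x_{3t}\le c$ in unary, with sum $tc$, count their partitions into triples of sum $c$. The underlying search problem is strongly ASP-complete [MIT, Section 3], so this counting problem is #P-hard.

**Step 1: reduction to $L_{(3^k)}$.** We adapt the extremal-weight idea used for plethysm in [FI]. Let $V$ have basis $v_0,\dots,v_c$, with $\deg v_x=x$. Let $W=S_{(2,1)}V$, and let $W_{<c}$ be its part of degree less than $c$. Put $k=\dim W_{<c}+t$. Let $\xi$ be the weight of $\det W_{<c}$ plus the indicator vector of $\{x_1,\dots,x_{3t}\}$.

Every wedge of $k$ distinct vectors from a weight basis of $W$ has degree at least $\deg\det W_{<c}+tc$. Equality holds exactly when it uses all basis vectors of degree less than $c$ and $t$ vectors of degree $c$. The weight $\xi$ has exactly this degree.

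A weight space of $W$ on three distinct indices has dimension $2$. So the $\xi$-weight space of $\bigwedge^kW$ has dimension $2^t$ times the number of solutions.

The raising operators decrease degree, so they kill this weight space. If $\xi$ is not a partition, there are therefore no solutions. Otherwise the dimension of the weight space is
$$\langle e_k[s_{21}],s_\xi\rangle=\langle h_k[s_{21}],s_{\xi'}\rangle,$$
which is a multiplicity in $L_{(3^k)}$.

**Step 2: interpolation from long rows.** Given a partition $(3k-s,\beta)$ with $\beta\vdash s$, define
$$\Pi(q)=\Bigl\langle\sum_w(-1)^we_w\ h_k\Bigl[\frac{(1+p_1)^{3q}-(1+p_3)^q}{3q}\Bigr],\ s_\beta\Bigr\rangle,$$
treating $q$ as a scalar in the plethysm. The degree-$i$ part of the inner series has coefficients that are polynomials in $q$ of degree at most $i$. So $\Pi$ is a polynomial of degree at most $s$. By (10), $\Pi(1)$ is the multiplicity of $(3k-s,\beta)$ in $L_{(3^k)}$.

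Let $q>3k$ be prime, and take $n=3q$, $m=0$ in (3). In $F^+$, the terms with $d=q$ and $d=3q$ cancel up to degree $s$. So by (10), $\Pi(q)$ is the multiplicity of $(3qk-s,\beta)$ in $L_{((3q)^k)}$.

By Chebyshev's estimates there are $s+1$ such primes, of size polynomial in $k$, with $k\le(3q)^{1/2-\varepsilon}$. Interpolating the corresponding multiplicities yields $\Pi(1)$. ∎

## References

[ART] R. M. Adin, Y. Roichman, N. Tsilevich, *Asymptotics of higher Lie characters*, arXiv:2509.12904.

[AS] S. Armon, J. P. Swanson, *Super major index and Thrall's problem*, arXiv preprint, November 2024.

[BR] A. Berele, A. Regev, *Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras*, Adv. Math. 64 (1987).

[BSS] G. Benkart, F. Sottile, J. Stroomer, *Tableau switching: algorithms and applications*, J. Combin. Theory Ser. A 76 (1996).

[FI] N. Fischer, C. Ikenmeyer, *The computational complexity of plethysm coefficients*, arXiv:2002.00788.

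[HJKY] J. Huh, W.-S. Jung, J. S. Kim, M. Yoo, *Thrall's problem for two rows*, arXiv:2605.17880.

[IPP] C. Ikenmeyer, I. Pak, G. Panova, *Positivity of the symmetric group characters is as hard as the polynomial time hierarchy*, arXiv:2207.05423.

[Kl] A. A. Klyachko, *Lie elements in the tensor algebra*, Siberian Math. J. 15 (1974).

[KW] W. Kraśkiewicz, J. Weyman, *Algebra of coinvariants and the action of a Coxeter element*, Bayreuth. Math. Schr. 63 (2001).

[LS] M. Larsen, A. Shalev, *Characters of symmetric groups: sharp bounds and applications*, Invent. Math. 174 (2008).

[Mac] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.

[MIT] MIT Hardness Group, E. D. Demaine, H. Hall, J. Li, *Tetris with few piece types*, arXiv:2404.10712.

[Reu] C. Reutenauer, *Free Lie Algebras*, Oxford, 1993.

[Ro] Y. Roichman, *Upper bound on the characters of the symmetric groups*, Invent. Math. 125 (1996).

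[Sch] M. Schocker, *Multiplicities of higher Lie characters*, J. Aust. Math. Soc. 75 (2003).

[Wa] M. L. Wachs, *Flagged Schur functions, Schubert polynomials, and symmetrizing operators*, J. Combin. Theory Ser. A 40 (1985).
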